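\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\runtitle}[1]{\medskip\noindent\textbf{\boldmath #1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\AlgL}{\mathcal{L}}
\newcommand{\AlgG}{\mathcal{G}}

\title{Online Machine Minimization without Migration on Laminar Instances\\ and with One Migration in General}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online machine minimization when migration is restricted. Jobs with hard deadlines arrive over time and may be preempted. The goal is to complete them all on few machines, compared with the number $m$ of machines used by an optimal offline schedule with migration. Chen, Megow and Schewior (SPAA 2016) proved that, without migration, no online algorithm can guarantee a number of machines that depends on $m$ alone. For laminar instances they gave a non-migratory algorithm with $O(m\log m)$ machines, which left open whether a constant competitive ratio is possible. We settle this question with a deterministic non-migratory algorithm that uses $O(m)$ machines on every laminar instance. We also show that their impossibility result fails as soon as each job may migrate once: then $O(m^4\log m)$ machines suffice online for arbitrary instances.
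\end{abstract}

\section{Introduction}

Machine minimization is a basic problem in real-time scheduling. Each job comes with a processing time and a window in which it must be completed. The scheduler learns of a job at the start of its window and has to meet all deadlines with as few identical machines as possible. Jobs may be preempted. Resuming a job on a different machine is called \emph{migration}. It requires moving the state of the job, so one would like to avoid it.

We measure an online algorithm against $m$, the offline optimum with migration. An instance is \emph{laminar} if any two windows are disjoint or nested. Laminar instances have served as the main test case for the problem: they already contain the hard instances for non-preemptive algorithms~\cite{Saha13,CMS15}, and the first algorithms with guarantees depending only on $m$ were developed from them~\cite{CMS15}.

\runtitle{Previous work.}
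Phillips et al.~\cite{PSTW02} studied the online problem with migration and obtained $O(m\log K)$ machines, where $K$ is the ratio of the largest to the smallest processing time. Chen, Megow and Schewior~\cite{CMS18} improved this to $O(m\log m)$, and to $O(m)$ on laminar instances. The general bound was lowered further by Azar and Cohen~\cite{AC18}, and to $O(m\log\log m)$ by Im et al.~\cite{IMPS17}. These algorithms migrate jobs freely.

Offline, migration matters little. Kalyanasundaram and Pruhs~\cite{KP01} showed that $6m-5$ machines suffice without it, and Megow and Zondervan~\cite{MZ26} recently proved the tight bound $2m-1$. Online, Chan, Lam and To~\cite{CLT05} eliminate migration by using faster machines. Without extra speed, the non-preemptive algorithms of Saha~\cite{Saha13} and of Liu, Liu and Wong~\cite{LLW16} use $O(m\log K)$ machines.

The work closest to ours is that of Chen, Megow and Schewior~\cite{CMS16}. They showed that every deterministic non-migratory online algorithm needs $\Omega(\log n)$ machines on some $n$-job instances with constant $m$. They gave non-migratory algorithms with $O(m)$ machines for agreeable deadlines and for jobs that fill at most a fixed fraction of their windows. For laminar instances they obtained $O(m\log m)$ machines; see also~\cite[Section~4]{CMS15}. To our knowledge this bound has not been improved, so it has been open whether forbidding migration costs more than a constant factor on laminar instances.

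\runtitle{Our contribution.}
We show that it does not. We give a deterministic non-migratory algorithm that uses $O(m)$ machines on laminar instances (Theorem~\ref{thm:laminar} in Section~\ref{sec:laminar}). It assigns each job to a machine upon release and runs Earliest Deadline First (EDF) on each machine. By the lower bounds above, neither laminarity nor preemption can be dropped from this result.

We then ask how much migration arbitrary instances require before the number of machines can be bounded in terms of $m$. The answer is one migration per job (Theorem~\ref{thm:general} in Section~\ref{sec:general}). The resulting algorithm uses $O(m^4\log m)$ machines. It is therefore constant-competitive for every fixed $m$, including on the instances behind the $\Omega(\log n)$ bound. We do not claim that the exponent is optimal. Table~\ref{tab:summary} places the results in context.

\begin{table}[t]
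\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Instances} & \textbf{Migrations per job} & \textbf{Previous bound} & \textbf{This paper}\\ \hline\hline
Laminar & unrestricted & $O(m)$ \cite{CMS18} & \\ \hline
Laminar & none & $O(m\log m)$ \cite{CMS16} & $O(m)$\\ \hline
Arbitrary & unrestricted & $O(m\log\log m)$ \cite{IMPS17} & \\ \hline
Arbitrary & one & none known & $O(m^4\log m)$\\ \hline
Arbitrary & none & none exists \cite{CMS16} & \\ \hline
\end{tabular}
\caption{Machines used by deterministic online algorithms, as a function of $m$ alone.}
\label{tab:summary}
\end{table}

Our approach follows the one that Liu, Liu and Wong~\cite{LLW16} use for non-preemptive smart grid scheduling. They run a reference algorithm for a relaxed problem, read off how much work it does rather than what schedule it produces, and round this amount at aligned decision times. We relax by allowing migration, and we read off only how long each job waits. In~\cite{LLW16} each size class has its own decision times, which costs a logarithmic factor. Our decision times are instead the releases of the jobs at every $\Theta(m)$-th level of nesting. Their windows overlap only a constant number of times on average, and this is what removes the factor $\log m$. For arbitrary instances we align windows to a grid, as in~\cite{LLW16}, but we choose the spacing according to the slack of a job rather than its size.

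Several other ingredients are borrowed. Our reference algorithm is the budget rule of Chen, Megow and Schewior~\cite{CMS18}, run in virtual time. The witness sets and the doubling argument in its analysis also come from their work~\cite{CMS15,CMS18}. Thinning a nested family by depth is a standard device in dyadic harmonic analysis~\cite{LN19}, as is the use of two shifted grids~\cite{Mei03}. Balancing each size class separately goes back to Avrahami and Azar~\cite{AA07}. The new parts are the rounding of virtual runs at sparse decision times, and the rule that decides when a job migrates.

\runtitle{Organization of the paper.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:easy} deals with two easy types of jobs. Section~\ref{sec:laminar} develops the rounding procedure and the algorithm for laminar instances, and Section~\ref{sec:general} applies the procedure to arbitrary instances. Section~\ref{sec:conclusion} lists open questions. Apart from two classical facts from~\cite{Horn74}, the proofs are self-contained.

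\section{Definitions and preliminaries}
\label{sec:prelim}

\runtitle{The input.}
An instance is a finite set of jobs. A job $J$ has a release time $r(J)$, a deadline $d(J)$ and a processing time $w(J)>0$. Its \emph{window} is $I(J)=[r(J),d(J))$, and its \emph{laxity} is $\ell(J)=|I(J)|-w(J)\ge0$. Here $|T|$ denotes the total length of a finite union of intervals $T$. For a job set $F$, we write $I(F)$ for the union of its windows. In asymptotic bounds, $\log m$ stands for $\max\{1,\log_2 m\}$.

\runtitle{Feasible schedule.}
At any time, a machine processes at most one job and a job runs on at most one machine. A schedule is \emph{feasible} if every job $J$ is processed for $w(J)$ time within $I(J)$. Thus $J$ misses its deadline only if it is left waiting, while unfinished, for more than $\ell(J)$ time in its window. A job \emph{migrates} when it is processed on a machine other than the one that last processed it. The \emph{optimum} of an instance is the least number of machines in a feasible schedule, with migration allowed.

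\runtitle{Online algorithms.}
An online algorithm sees a job at its release time, and jobs with the same release time are seen together. It must produce a feasible schedule. It is \emph{$c$-competitive} if the number of machines it uses is at most $c$ times the optimum. The standard doubling argument~\cite{CMS15} lets us assume that an upper bound on the optimum is given.

\begin{observation}
\label{obs:double}
Suppose that an online algorithm, given an integer $\mu$, uses at most $f(\mu)$ machines on instances with optimum at most $\mu$. Then, without this information, $\sum_{1\le 2^i<2m}f(2^i)$ machines suffice on instances with optimum $m$, with no additional migrations.
\end{observation}

\begin{proof}
At each release time, compute the optimum of all jobs released so far, which is a flow problem~\cite{Horn74}. Round it up to a power of two $\mu$, and give the new jobs to a copy of the algorithm with parameter $\mu$. Each copy has its own machines and receives a subinstance with optimum at most its parameter.
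\end{proof}

From now on, $m$ denotes a known integer upper bound on the optimum, unless stated otherwise.

\runtitle{Relating to the optimal schedule.}
In a feasible schedule, a job $J$ is processed for at least $|T\cap I(J)|-\ell(J)$ time during any set $T$. This gives the only lower bound that we need.

\begin{observation}
\label{obs:load}
For every job set $F$ and every finite union of intervals $T$,
\[
\sum_{J\in F}\bigl(|T\cap I(J)|-\ell(J)\bigr)\le m|T|.
\]
In particular, $\sum_{J\in F}w(J)\le m|I(F)|$.
\end{observation}

\runtitle{Types of jobs.}
A job $J$ is \emph{rigid} if $\ell(J)=0$, \emph{light} if $w(J)\le|I(J)|/16$, and \emph{heavy} otherwise. The three types are scheduled on separate machines.

\section{Online algorithm for rigid and light jobs}
\label{sec:easy}

This section applies to arbitrary instances. It is known that $O(m)$ machines suffice for these jobs~\cite{CMS16}, and we include a short proof for completeness.

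\runtitle{Algorithm.}
A rigid job is started upon release on any free machine among $m$ reserved ones. Light jobs use another $6m$ machines. A light job $J$ has \emph{size class} $k\in\mathbb Z$ if $2^{k-1}<|I(J)|\le2^k$. Upon release, it is assigned to the machine that has so far received the least total processing time from its size class. Each machine runs EDF.

\begin{lemma}
\label{lem:easy}
The rigid and light jobs are scheduled feasibly, without migration, on $7m$ machines.
\end{lemma}

\begin{proof}
At most $m$ windows of rigid jobs contain any given time, so a free machine always exists for a rigid job.

EDF is feasible on one machine if, for every interval $I$, the jobs on that machine with windows in $I$ have total processing time at most $|I|$~\cite{Horn74}. Fix a machine for light jobs and an interval $I$. Only size classes with $2^k<2|I|$ are relevant.

A job of size class $k$ has processing time at most $2^k/16$. By the greedy rule, the totals of this class on any two machines never differ by more than $2^k/16$. Hence the work of this class that our machine receives during $I$ exceeds the average over the $6m$ machines by at most $2\cdot2^k/16$. Summed over the relevant classes, this excess is at most $|I|/2$.

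The jobs of the relevant classes released during $I$ have their windows in one interval of length $3|I|$. By Observation~\ref{obs:load}, their total work is at most $3m|I|$, so the average is at most $|I|/2$ as well.
\end{proof}

\section{Online algorithm for laminar instances}
\label{sec:laminar}

It remains to schedule the heavy jobs. We first describe the reference algorithm (Section~\ref{sec:reference}) and its rounding (Section~\ref{sec:rounding}) in a setting that will also serve in Section~\ref{sec:general}. We then apply them to laminar instances (Section~\ref{sec:alg-laminar}).

\subsection{Nested sequences and the reference algorithm}
\label{sec:reference}

A \emph{nested sequence} consists of distinct heavy jobs, revealed one at a time. Each job $J$ comes with a nonempty interval $P(J)\subseteq I(J)$, called its \emph{piece}. It is either a root or names an earlier job as its \emph{parent}, and in the latter case its piece is contained in the piece of its parent. The terms ancestor and descendant are always meant in the proper sense. The \emph{depth} of a job is its number of ancestors. Pieces of unrelated jobs are allowed to overlap.

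For a job set $F$, let $P(F)$ be the union of its pieces. A set of jobs is \emph{$c$-packed} if every subset $F$ of it satisfies
\[
\sum_{J\in F}|P(J)|\le c\,|P(F)|.
\]

We fix positive integers $B$ and $M$ and a number $\beta\in(0,1]$. A job is a \emph{checkpoint} if its depth is divisible by $B$.

\runtitle{Reference algorithm $\R$.}
Every job $J$ has $M$ \emph{budgets}, numbered $1,\dots,M$, each initially equal to $\beta\ell(J)/(2M)$. When a checkpoint $V$ is revealed, $\R$ performs the \emph{trial} of $V$. This is a simulation that lasts $|P(V)|$ units of virtual time and takes no real time. At each moment of the trial, $\R$ scans the ancestors of $V$ from the parent to the root, with a counter $i$ that starts at $1$.
\begin{itemize}
\item If budget $i$ of the scanned job is positive, the job \emph{waits} and \emph{pays} from that budget at unit rate.
\item Otherwise the job is the \emph{$i$-th runner}, and $i$ increases by one.
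\end{itemize}
Budgets carry over between trials and are never refilled. The outcome of the scan changes only when a budget runs out, so a trial has finitely many phases. If an $M$-th runner is ever found, $\R$ \emph{overflows} and stops.

A \emph{moment} is a point of virtual time in a particular trial. The measure $|S|$ of a set $S$ of moments is its total virtual duration, summed over all trials.

\runtitle{Analysis.}
Suppose that $\R$ overflows, and consider the budgets at that point. Let $F_M$ consist of the job that became the $M$-th runner. For $i=M-1,\dots,1$, take the descendants of jobs in $F_{i+1}$ whose budget $i$ is empty. Let $F_i$ consist of those among them that have no ancestor among them. Put $U_i=P(F_i)$.

No job of $F_i$ is an ancestor of another job of $F_i$. For $i<k$, every job of $F_i$ descends from a job of $F_k$. Hence the sets $F_i$ are pairwise disjoint, and $U_1\subseteq U_2\subseteq\dots\subseteq U_M$.

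The next lemma bounds the total laxity of these jobs. A single job accounts for only a $\beta/(2M)$ fraction of its laxity in one budget, but the payments of different levels take place at different moments.

\begin{lemma}
\label{lem:laxity}
If the set of checkpoints is $\gamma$-packed, then
\[
0<\sum_{i=1}^M\sum_{J\in F_i}\ell(J)\le\frac{2M\gamma}{\beta}\,|U_1|.
\]
\end{lemma}

\begin{proof}
The sum is positive because heavy jobs have positive laxity. Let $S_i$ be the set of moments at which a job of $F_i$ pays from its budget $i$. The ancestors of a checkpoint include at most one job of $F_i$, and every job of $F_i$ has spent its budget $i$ completely. Therefore
\begin{equation}
\label{eq:Si}
|S_i|=\frac{\beta}{2M}\sum_{J\in F_i}\ell(J).
\end{equation}

Consider a moment of $S_k$ in the trial of a checkpoint $V$, and let $J_k\in F_k$ be the job that pays from budget $k$. Before reaching $J_k$, the scan finds runners $R_1,\dots,R_{k-1}$. Budget $i$ of $R_i$ is empty, and each job in the list $R_1,\dots,R_{k-1},J_k$ is a descendant of the next.

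We claim that each $R_i$ equals or descends from a job $J_i\in F_i$, and we argue downwards from $i=k-1$. The job $R_i$ is a descendant of $J_{i+1}\in F_{i+1}$, directly if $i=k-1$ and through $R_{i+1}$ otherwise. Its budget $i$ is empty, so the claim follows from the definition of $F_i$.

For $i<k$, the job $J_i$ is the only job of $F_i$ in this scan. It is either the $i$-th runner or is scanned when the counter exceeds $i$. In neither case does it pay from budget $i$, so the moment is not in $S_i$. Thus $S_1,\dots,S_M$ are pairwise disjoint.

Moreover, $V$ is a descendant of $J_1\in F_1$, so $P(V)\subseteq U_1$. All the sets $S_i$ therefore lie in trials of checkpoints whose pieces are contained in $U_1$. These trials last at most $\gamma|U_1|$ in total. Hence $\sum_i|S_i|\le\gamma|U_1|$, and~\eqref{eq:Si} gives the lemma.
\end{proof}

\begin{lemma}
\label{lem:overflow}
Suppose that the sequence is $a$-packed for an integer $a\ge m$, and that its set of checkpoints is $\gamma$-packed for some $\gamma\ge1$. Let $x$ be an integer with $2^x\ge8\gamma/\beta$, and let $M=4ax$. Then $\R$ never overflows.
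\end{lemma}

\begin{proof}
Suppose that it does, and let $h=M/2=2ax$. We bound $|U_h|$ from both sides.

For any $i\le M-2a+1$, consider the $2a$ disjoint sets $F_i,\dots,F_{i+2a-1}$. The pieces of each set cover $U_i$ and lie in $U_{i+2a-1}$. Since the sequence is $a$-packed, $2a|U_i|\le a|U_{i+2a-1}|$. Applying this $x$ times gives
\begin{equation}
\label{eq:growth}
|U_h|\ge2^x|U_1|.
\end{equation}

For each of the $M/2$ indices $i>h$, the windows of $F_i$ cover $U_h$. Apply Observation~\ref{obs:load} with $T=U_h$ to the union of these sets $F_i$. Together with Lemma~\ref{lem:laxity}, it yields
\[
\Bigl(\frac M2-m\Bigr)|U_h|\le\sum_{i>h}\sum_{J\in F_i}\ell(J)\le\frac{2M\gamma}{\beta}|U_1|.
\]
Since $x\ge3$, we have $M/2-m>M/4$. Lemma~\ref{lem:laxity} also shows that $|U_1|>0$. Hence $|U_h|<(8\gamma/\beta)|U_1|\le2^x|U_1|$, which contradicts~\eqref{eq:growth}.
\end{proof}

\subsection{Rounding the reference algorithm}
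\label{sec:rounding}

Within a trial, a job may switch between waiting and running many times. The rounding ignores when it waits and uses only the total. We say that an ancestor of a checkpoint $V$ \emph{yields to} $V$ if it waits for at least half of the trial of $V$. No other job yields to $V$.

\runtitle{Procedure \textsc{Label}.}
When a job $J$ is revealed, do the following.
\begin{enumerate}
\item If $J$ is a checkpoint, perform its trial and let $V=J$. Otherwise let $V$ be the nearest ancestor of $J$ that is a checkpoint.
\item Call a label \emph{forbidden} if it belongs to an ancestor of $J$ that does not yield to $V$. Give $J$ the smallest positive integer that is not forbidden.
\end{enumerate}

\begin{lemma}
\label{lem:label}
If $\R$ never overflows, then
\textup{(i)} every label is at most $2M+B$; and
\textup{(ii)} for every job $J$, the pieces of the descendants of $J$ that share its label cover a set of measure at most $\beta\ell(J)$.
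\end{lemma}

\begin{proof}
(i) An ancestor of $V$ that does not yield to $V$ is a runner for more than half of the trial. There are fewer than $M$ runners at each moment, so there are fewer than $2M$ such ancestors. The job being labelled has at most $B-1$ further ancestors. Thus fewer than $2M+B$ labels are forbidden.

(ii) If a descendant $J'$ receives the label of $J$, then $J$ yields to the checkpoint $V$ used for $J'$, and $P(J')\subseteq P(V)$. Whenever $J$ yields to a checkpoint $V$, it pays at least $|P(V)|/2$ in that trial. Its budgets sum to $\beta\ell(J)/2$. So the pieces of all checkpoints to which $J$ yields have total length at most $\beta\ell(J)$.
\end{proof}

\subsection{The online algorithm}
\label{sec:alg-laminar}

Consider a laminar instance. Order its heavy jobs by release time, breaking ties in favour of longer windows and then arbitrarily. Set $P(J)=I(J)$, and let the parent of $J$ be the last earlier job whose window contains $I(J)$, if there is one. This is a nested sequence that can be generated online.

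If two windows intersect, then by laminarity and the choice of order, the earlier one contains the later one. By induction along the order, the earlier job is then an ancestor of the later job.

\runtitle{Online algorithm $\AlgL$.}
Rigid and light jobs are scheduled as in Section~\ref{sec:easy}. On the heavy jobs, run \textsc{Label} with
\[
B=32m,\qquad M=256m,\qquad\beta=1,
\]
and use one machine for each label. Among its unfinished jobs whose windows contain the current time, a machine processes the last one in the order. This is EDF with a particular rule for ties.

\begin{lemma}
\label{lem:sparse}
The sequence is $16m$-packed, and its set of checkpoints is $2$-packed.
\end{lemma}

\begin{proof}
A heavy job satisfies $|I(J)|<16w(J)$, so the first claim follows from Observation~\ref{obs:load}.

For a checkpoint $V$, let $X(V)$ be the union of the windows of the checkpoints that descend from $V$. Every point of $X(V)$ lies in the windows of at least $B$ descendants of $V$. By the first claim, $B|X(V)|\le16m|I(V)|$. Hence the set $E(V)=I(V)\setminus X(V)$ has measure at least $|I(V)|/2$.

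The sets $E(V)$ are pairwise disjoint. Indeed, unrelated checkpoints have disjoint windows, and if $V'$ descends from $V$ then $E(V')\subseteq X(V)$. So every set $F$ of checkpoints satisfies
\[
\sum_{V\in F}|I(V)|\le2\sum_{V\in F}|E(V)|\le2|I(F)|.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:laminar}
Given $m$, Algorithm $\AlgL$ schedules every laminar instance with optimum at most $m$ feasibly and without migration on $551m$ machines. Without knowledge of the optimum, there is a deterministic non-migratory $2204$-competitive algorithm for laminar instances.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sparse}, we may apply Lemma~\ref{lem:overflow} with $a=16m$, $\gamma=2$ and $x=4$. So $\R$ never overflows. By Lemma~\ref{lem:label}(i), the heavy jobs use at most $2M+B=544m$ machines, and Lemma~\ref{lem:easy} adds $7m$.

An unfinished heavy job $J$ waits within its window only while its machine processes a later job. That job is a descendant of $J$ with the same label. By Lemma~\ref{lem:label}(ii), $J$ waits for at most $\ell(J)$ time, so it meets its deadline.

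Subinstances of laminar instances are laminar, so the second statement follows from Observation~\ref{obs:double}.
\end{proof}

\section{Online algorithm for the general case}
\label{sec:general}

We now allow arbitrary windows and one migration per job. We divide the heavy jobs into $O(m^3)$ \emph{classes}, so that each job changes class at most once and each class gives rise to a nested sequence.

\subsection{Aligning the windows}
\label{sec:align}

For $\sigma\in\{0,1\}$ and $i\in\mathbb Z$, define the grid
\[
G_i^\sigma=\bigl\{2^i\bigl(z+(-1)^i\sigma/3\bigr):z\in\mathbb Z\bigr\}.
\]
Direct substitution shows that $G_{i+1}^\sigma\subseteq G_i^\sigma$. Points of $G_i^0$ and $G_i^1$ are at distance at least $2^i/3$ from each other.

\runtitle{Procedure \textsc{Align}.}
Given a heavy job $J$, choose $k$ with $3|I(J)|<2^k\le6|I(J)|$. The closed window of $J$ cannot meet both $G_k^0$ and $G_k^1$, and we assign $J$ a shift $\sigma$ such that it misses $G_k^\sigma$. The two shifts are scheduled separately, so we fix one and write $G_i$ for $G_i^\sigma$. By this choice,
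\begin{equation}
\label{eq:shift}
[r(J),d(J)]\cap G_i\ne\emptyset\quad\Longrightarrow\quad2^i\le3|I(J)|.
\end{equation}
We then define the following.
\begin{itemize}
\item The \emph{bottom level} $b(J)$ is the integer with $\ell(J)/16<2^{b(J)}\le\ell(J)/8$.
\item The \emph{aligned deadline} $e(J)$ is the last point of $G_{b(J)}$ at or before $d(J)$. It is larger than $r(J)$. The job is \emph{present} during $[r(J),e(J))$, whether or not it has been completed.
\item While $J$ is present, its \emph{top level} $\lambda_t(J)$ at time $t$ is the largest $i$ such that $(t,e(J)]$ meets $G_i$.
\item The \emph{span} of $J$ at time $t$ is the set $\{b(J),\dots,\lambda_t(J)\}$.
\end{itemize}
The top level is at least $b(J)$ and never increases. Put $\omega=1632m$.

\begin{lemma}
\label{lem:clique}
At any time, each integer $i$ lies in the spans of at most $\omega$ present jobs.
\end{lemma}

\begin{proof}
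Let $i$ be in the span of $J$ at time $t$. Then $\ell(J)<16\cdot2^i$, and $|I(J)|\ge2^i/3$ by~\eqref{eq:shift}. Take $T=[t-17\cdot2^i,\,t+17\cdot2^i)$.

If $I(J)\subseteq T$, then $|T\cap I(J)|-\ell(J)=w(J)\ge2^i/48$. Otherwise $|T\cap I(J)|\ge17\cdot2^i$, and so $|T\cap I(J)|-\ell(J)\ge2^i$. By Observation~\ref{obs:load}, there are at most $48\cdot34m=\omega$ such jobs.
\end{proof}

Let $J$ and $K$ be present at time $t$. We say that $K$ is \emph{below} $J$ if $\lambda_t(K)<b(J)$. We say that $K$ is \emph{inside} $J$ if $b(J)<b(K)$ and $\lambda_t(K)<\lambda_t(J)$. Both relations are transitive. The purpose of the alignment is to make them stable over time.

\begin{observation}
\label{obs:stable}
If $K$ is below $J$ or inside $J$, then $e(K)<e(J)$, and the relation continues to hold as long as $K$ is present.
\end{observation}

\begin{proof}
In both cases $\lambda_t(K)<i$, where $i=\lambda_t(J)$. So $(t,e(J)]$ contains a point of $G_i$ and $(t,e(K)]$ contains none. This point lies beyond $e(K)$. Hence $e(K)<e(J)$, and the top level of $J$ remains $i$ while $K$ is present. The top level of $K$ does not increase, and bottom levels are fixed.
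\end{proof}

\subsection{Classes with one change per job}
\label{sec:classes}

Jobs with the same release time arrive one by one in any order. We first rule out partially overlapping spans.

\runtitle{Procedure \textsc{Group}.}
There are $2\omega+1$ \emph{groups}. A job $J$ arriving at time $t$ joins a group in which no present job has $b(J)$ or $\lambda_t(J)$ in its span. Such a group exists by Lemma~\ref{lem:clique}. Jobs never change group.

The span of each present job in that group is either disjoint from the span of $J$ or lies strictly between its endpoints. With Observation~\ref{obs:stable}, this gives the following.

\begin{observation}
\label{obs:group}
For any two present jobs of a group, either one is below the other, or the one that arrived first is inside the other. The relation between them does not change while both are present.
\end{observation}

For the rest of this subsection, we fix a group and consider only its jobs. The \emph{height} of a present job $J$ is the largest number of jobs in a chain of present jobs that starts with $J$ and in which each job is inside the previous one. The spans of such a chain have a common level, so the height is at most $\omega$. Two jobs of equal height cannot be inside one another, so one of them is below the other.

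Each job receives a permanent \emph{colour} in $\{1,\dots,\omega+1\}$. The classes of the group are the pairs $(c,h)$, where $c$ is a colour and $h\in\{0,\dots,\omega\}$.

\runtitle{Procedure \textsc{Classify}.}
When a job $J$ arrives, consider the present jobs inside $J$.
\begin{enumerate}
\item For each height that occurs among them, \emph{retain} the uppermost job of that height, that is, the one that all the others of that height are below.
\item Consider every job $K$ inside $J$ that is not retained in step~1 and is still in its initial class $(c,0)$. Move $K$ to class $(c,h)$, where $h$ is its current height.
\item Give $J$ a colour $c$ that differs from the colours of the at most $\omega$ jobs retained in step~1. The initial class of $J$ is $(c,0)$.
\end{enumerate}

Each job moves at most once. After a job $K$ has moved, its height may drop, so a later job containing $K$ could conceivably move to the same class. The retained job prevents this: it lies above $K$, and therefore keeps its height for as long as $K$ is present.

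\begin{lemma}
\label{lem:class}
If two jobs are simultaneously present and in the same class, then one is below the other.
\end{lemma}

\begin{proof}
Suppose not. By Observation~\ref{obs:group}, one of them, $K$, is inside the other, $K'$, and has been so since the arrival of $K'$. They have the same colour, so $K$ was not retained when $K'$ arrived. Hence $K$ moved at that arrival or earlier, and the common class is $(c,h)$ with $h\ge1$.

Let $J$ be the job whose arrival made $K$ move, and let $S$ be the job of height $h$ retained at that arrival. Then $K$ is below $S$, and both are inside $J$. Take a chain of $h$ jobs that witnesses the height of $S$ at that time. The job $K$ is below every job of this chain. By Observation~\ref{obs:stable}, as long as $K$ is present, the chain remains intact and $S$ remains inside $J$.

Either $J=K'$, or $J$ arrived before $K'$. In the second case, the spans of $J$ and $K'$ both contain $b(K)$ when $K'$ arrives, so $J$ is inside $K'$ by Observation~\ref{obs:group}. In both cases, $S$ is inside $K'$ from the arrival of $K'$ for as long as $K$ is present. Throughout this period, $K'$ has height at least $h+1$.

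However, $K'$ moved to class $(c,h)$ during this period, and at that moment its height was $h$. This is a contradiction.
\end{proof}

\subsection{The online algorithm}
\label{sec:alg-general}

Suppose that $J$ enters a class at time $t$, on arrival or by moving. Let $s$ be the first point of $G_{b(J)}$ strictly after $t$. If $J$ is still present and in this class at time $s$, it is \emph{activated} there with piece $P(J)=[s,e(J))$. It then stays \emph{active} until it leaves the class or reaches $e(J)$. Its piece is not shortened if it leaves early. Its parent is the most recently activated job among the other jobs active in the class at time $s$, if there is one.

At any instant, we handle aligned deadlines first, then activations, and then arrivals.

\begin{lemma}
\label{lem:nested}
The jobs activated in a class, in order of activation, form a $528m$-packed nested sequence. When a job is activated, all other active jobs of its class are its ancestors.
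\end{lemma}

\begin{proof}
Let $J$ be activated at time $s$. Let $K$ be another job of the class that is active at time $s$, possibly activated at $s$ as well. Both entered the class before $s$. By Lemma~\ref{lem:class}, at a time $t$ just before $s$, one of them is below the other.

If $K$ were below $J$, then $(t,e(K)]$ would contain no point of $G_{b(J)}$. Since $s\in G_{b(J)}$, this would give $e(K)<s$, which is impossible. So $J$ is below $K$. By symmetry, two jobs of a class are never activated at the same time. Also $e(J)<e(K)$, and so $P(J)\subseteq P(K)$. Thus the sequence is nested.

Every active job other than $J$ and its parent was already active when the parent was activated. The claim about ancestors follows by induction.

It remains to prove the packing bound. Both ends of $P(J)$ lie in $G_{b(J)}$, so $|P(J)|\ge2^{b(J)}>\ell(J)/16$. Let $P^+(J)$ be obtained by extending $P(J)$ by $\ell(J)$ on each side. Then
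\[
|P^+(J)\cap I(J)|-\ell(J)\ge|P(J)|/16.
\]
Indeed, if $I(J)\subseteq P^+(J)$, the left side equals $w(J)>|I(J)|/16$. Otherwise $I(J)$ contains $P(J)$ and one of the two extensions.

For a set $F$ of jobs in the sequence, let $T=\bigcup_{J\in F}P^+(J)$. This set is covered by extending each component of $P(F)$ on both sides by $16$ times its length, so $|T|\le33|P(F)|$. Observation~\ref{obs:load} now gives
\[
\sum_{J\in F}|P(J)|\le16m|T|\le528m|P(F)|.\qedhere
\]
\end{proof}

\runtitle{Online algorithm $\AlgG$.}
Rigid and light jobs are scheduled as in Section~\ref{sec:easy}. Each heavy job passes through \textsc{Align}, \textsc{Group} and \textsc{Classify} upon release. For each class, run a separate copy of \textsc{Label} on the sequence of activated jobs, with
\[
a=528m,\qquad B=1,\qquad\beta=\tfrac14,\qquad M=4a\lceil\log_2(32a)\rceil.
\]
Each label of each class is a machine. A machine processes the most recently activated of its active unfinished jobs.

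\begin{theorem}
\label{thm:general}
There is a deterministic online algorithm that, without knowing the optimum $m$, schedules every instance feasibly on $O(m^4\log m)$ machines and migrates each job at most once.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:double}, it suffices to analyze $\AlgG$ with $m$ given. By Lemma~\ref{lem:nested}, we may apply Lemma~\ref{lem:overflow} to each class with $\gamma=a$, so no copy of $\R$ overflows. By Lemma~\ref{lem:label}(i), each class uses $O(m\log m)$ machines. There are two shifts, $2\omega+1$ groups per shift and $(\omega+1)^2$ classes per group. Together with Lemma~\ref{lem:easy}, this gives $O(m^4\log m)$ machines.

A heavy job $J$ belongs to at most two classes, one after the other, and has at most one machine in each. So it migrates at most once.

To prove feasibility, we bound the time for which $J$ waits while unfinished. In each of its classes, it is inactive for at most $2^{b(J)}\le\ell(J)/8$ time. Once active, it waits only while its machine processes a job that was activated later. By Lemma~\ref{lem:nested}, such a job is a descendant of $J$ with the same label, and it runs within its own piece. By Lemma~\ref{lem:label}(ii), this accounts for at most $\ell(J)/4$ time in each class. Finally, $d(J)-e(J)\le\ell(J)/8$. The total waiting time is at most
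\[
2\Bigl(\frac18+\frac14\Bigr)\ell(J)+\frac18\ell(J)<\ell(J),
\]
so $J$ meets its deadline.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

On laminar instances, online machine minimization has a constant competitive ratio even when migration is forbidden. On arbitrary instances, one migration per job is enough to bound the number of machines in terms of the optimum, and by~\cite{CMS16} this cannot be reduced to zero.

Two quantitative questions remain. We have not optimized the constant in Theorem~\ref{thm:laminar}, and it is far above the factor $2-1/m$ that is necessary even offline, already for jobs with a common window~\cite{MZ26}. We also do not know the right dependence on $m$ in Theorem~\ref{thm:general}. In particular, it is open whether $O(m)$ machines can be achieved with a constant number of migrations per job.

\end{document}
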